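# Semilocal duality in large-$N_C$ pion scattering from analyticity and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semilocal duality requires the $\pi\pi$ finite energy sum rules with $t$-channel isospin $I_t=2$ to be suppressed relative to those with $I_t=1$. At large $N_C$ this has been postulated and then tested with fitted $S$-, $P$- and $D$-waves. We derive its high-energy form for an arbitrary meson spectrum. The inputs are planar analyticity, growth bounds compatible with linear Regge trajectories, positivity, and Regge behavior in the $\rho$-exchange channel alone. In a smooth average around $s=\Lambda$, all partial waves with $J>\Lambda^{1/4+\epsilon}$ cancel among themselves, and the effective exotic intercept is at most $\alpha_\rho(0)-1/2$. Duality holds for every moment on all windows wider than $\Lambda^{2/3+\epsilon}$. Explicit amplitudes show that the exponents $1/2$ and $2/3$ are optimal under these hypotheses.

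## 1. Introduction

Finite energy sum rules (FESR) equate the average of the direct-channel resonances with the Regge exchanges in the crossed channel [1]. They are most restrictive when the crossed channel is exotic. In $\pi\pi$ scattering with $I_t=2$, the isoscalar and isovector resonances enter with opposite signs and are expected to cancel.

Peláez, Pennington, Ruiz de Elvira and Wilson [2] used this cancellation to constrain the $N_C$ dependence of the scalar mesons. Guo, Oller and Ruiz de Elvira [3] studied it in unitarized $U(3)$ chiral perturbation theory, together with the spectral-function sum rules. With suitable subleading corrections to the resonance parameters, they found the ratios $F_n^{21}$ of exotic to non-exotic FESR to be small for the moments $n\geq1$ and $3\le N_C\le30$. Dai, Kang and Meißner [4] extended the test to $N_C=180$ with dispersive amplitudes. The moment $n=0$, which is the most sensitive to high energies, was set aside in Refs. [3,4]. Once $D$-waves are included, both obtain $F_0^{21}\simeq0.5$–$0.6$ with a cutoff of 2 GeV$^2$.

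The spectral-function sum rules follow from the operator product expansion, but we know of no comparable derivation of semilocal duality. The usual argument presupposes that every exchange is a Regge pole associated with particles [5], and Weinberg [6] took the suppression of $I_t=2$ exchange as a hypothesis. Mukhametzhanov and Zhiboedov [7] justified FESR for meromorphic amplitudes by Tauberian theorems, with the Regge asymptotics of the amplitude as input. The large-$N_C$ pion bootstrap [8,9] assumes the same high-energy bound in the exotic and non-exotic channels.

Two questions therefore arise. Must the cancellation take place when all spins are included? If so, over how wide an interval must one average? We answer both at leading order in $1/N_C$ and at high energy, under the hypotheses listed below. The use of analyticity in the angle to restrict high-energy scattering goes back to Cerulus, Kinoshita, Loeffel and Martin [10], and Häring and Zhiboedov [11] have adapted it to rising trajectories.

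Section 2 gives the hypotheses on the amplitude, and Section 3 defines the sum rules and states the results. Section 4 bounds the exotic amplitude at complex momentum transfer. Section 5 derives duality from that bound, and Section 6 concludes. The amplitudes that prove optimality are constructed in the Appendices.

## 2. Scattering amplitudes at large $N_C$

We write $t_0=4m_\pi^2=s+t+u$. We use units in which the lightest resonance has mass one, and take $0\le t_0<1$. At leading order in $1/N_C$ the amplitudes of definite $t$-channel isospin are built from a single function [8,9]:
$$T_t^{(2)}=M(s,u),\qquad T_t^{(1)}=M(s,t)-M(t,u).\tag{1}$$
Their $s$-channel absorptive parts at fixed $t$ are denoted by $A_2(s,t)$ and $A_1(s,t)$.

Let $E=2+|s|+|u|$. The letters $C,c$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We assume the following.

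**H1 (planar analyticity).** The function $M(s,u)=M(u,s)=\overline{M(\bar s,\bar u)}$ is analytic for $s,u\notin[1,\infty)$. It obeys $|M|\le e^{CE}$ when both variables are at distance at least one from the cut.

**H2 (polynomial bounds).** There is an $N$ such that:

- (a) $|M|\le E^N$ for ${\rm Re}\,s\le0$ and ${\rm Re}\,u\le0$.
- (b) $|M|\le E^N/|{\rm Im}\,s|^N$ for $0<|{\rm Im}\,s|\le1$, ${\rm Re}\,u\le0$ and real $t\le t_0$.
- (c) At each fixed $t\le t_0$, $M$ is polynomially bounded in ${\rm Im}\,s\ge1$. No uniformity in $t$ is required.

**H3 (positivity).** For $t_0-s\le t\le t_0$ and $z_s=1+2t/(s-t_0)$,
$$A_1=\sum_J(2J+1)\rho_J(s)P_J(z_s),\qquad A_2=\sum_J(-1)^J(2J+1)\rho_J(s)P_J(z_s).\tag{2}$$
The $\rho_J$ are non-negative measures, and $\int^\Lambda A_1(s,t_0)\,ds$ is polynomially bounded in $\Lambda$.

Even $J$ corresponds to isoscalar states and odd $J$ to isovector states. Narrow resonances and continua are both allowed.

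Hypothesis H2(b) is a bound next to the physical $s$-channel region, and H2(c) is the condition for fixed-$t$ dispersion relations. Hypothesis H2(a) reflects planarity. In Schwinger parameters, a planar Feynman integrand is a polynomial in $s,u$ times $e^{xs+yu}$ with $x,y\ge0$ (see, e.g., Ref. [12]). The exponential cannot grow in the region of H2(a).

A Mandelstam representation for $M$ with finitely many subtractions implies H1 and H2. These hypotheses are weaker than that representation, since they allow the exponential growth associated with linear trajectories [13]. For example, the Lovelace–Shapiro amplitude [14] is proportional to $(x+y-1)B(x,y)$, with $x=1-\alpha(s)$ and $y=1-\alpha(u)$. Euler's integral gives H2(a). The reflection and Stirling formulae give H1, H2(b) and H2(c).

## 3. Finite energy sum rules and semilocal duality

Fix $0\le t\le t_0$ and let $\nu=(s-u)/2$. Following Refs. [2,3], we define
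$$F_n^{21}(\nu_1,\nu_2)=\frac{\int_{\nu_1}^{\nu_2}\nu^{-n}A_2\,d\nu}{\int_{\nu_1}^{\nu_2}\nu^{-n}A_1\,d\nu}.\tag{3}$$
Positivity gives $|F_n^{21}|\le1$, while duality requires $|F_n^{21}|\ll1$.

A *smooth window* of center $\Lambda$ and width $\Delta$ is a real function $\varphi$ supported in $I=[\Lambda-\Delta,\Lambda+\Delta]$, with $|\varphi^{(k)}|\le C_k\Delta^{-k}$ for all $k$. Throughout, $\Lambda$ is large.

The first result needs no Regge input.

**Theorem 1.** Assume H1–H3, and fix $\epsilon,K>0$. For every smooth window with $\Lambda^{2/3+\epsilon}\le\Delta\le\Lambda/4$,
$$\Big|\int\varphi\,A_2(s,t)\,ds\Big|\le C\sum_{J\le J_*}(2J+1)\int_I\rho_J\,ds+C\Lambda^{-K},\qquad J_*=\frac{\Lambda^{1+\epsilon}}{\Delta^{3/4}}.\tag{4}$$

For $\Delta\asymp\Lambda$ one has $J_*\asymp\Lambda^{1/4+\epsilon}$. By comparison, a forward Regge peak is built from spins of order $\Lambda^{1/2}$. To use this difference, let $\bar A_1(\Lambda,t')$ be the mean of $A_1(s,t')$ over $\Lambda\le s<\Lambda+\Lambda^{2/3}$.

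**H4 ($\rho$ exchange).** For each $0\le t\le t_0$ one has $\bar A_1(\Lambda,t)\asymp\Lambda^{\alpha(t)}$, with $\alpha_0\equiv\alpha(0)\in(0,1)$. In addition,
$$\bar A_1(\Lambda,t')\le \frac{C\Lambda^{\alpha_0}}{1+|t'|},\qquad-\Lambda^{1/2}\le t'\le0 .\tag{5}$$

Equation (5) holds for a linear trajectory with bounded residue. It still holds if the trajectory flattens at any value not exceeding $\alpha_0-1/2$. Note that $\alpha(t)\ge\alpha_0$ for $t\ge0$, by Eq. (2).

**Theorem 2.** Assume H1–H4, and fix $\epsilon>0$.

(i) For the windows of Theorem 1,
$$\Big|\int\varphi\,A_2(s,t)\,ds\Big|\le C\Lambda^{\alpha_0+1+\epsilon}\Delta^{-1/2}.\tag{6}$$
In particular, for $\Delta\asymp\Lambda$ the average of $A_2$ is $O(\Lambda^{\alpha_0-1/2+\epsilon})$.

(ii) For every $n$, for large $\nu_1$, and for $2\nu_1^{2/3}\le\nu_2-\nu_1\le\nu_1$,
$$|F_n^{21}(\nu_1,\nu_2)|\le C\,\frac{\nu_1^{2/3+\epsilon}}{\nu_2-\nu_1}.\tag{7}$$

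(iii) With $\nu_1$ at threshold and $\nu_2\to\infty$,
$$F_0^{21}=O\big(\nu_2^{-1/3+\epsilon}\big),\qquad F_1^{21}=O\big(\nu_2^{-\min(1/3,\,\alpha_0)+\epsilon}\big).\tag{8}$$

**Theorem 3.** Let $m_\pi=0$, $t=0$ and $0<\alpha_0<1$.

(a) For every $\gamma\in(1/2,3/4)$ with $\gamma\ne\alpha_0$, there is an amplitude obeying H1–H4 for which $A_2/s^{\alpha_0-\gamma}$ has a nonzero limit.

(b) For every $\beta<2/3$, there is an amplitude obeying H1–H4 with $F_n^{21}(\nu_j,\nu_j+\nu_j^\beta)\ge c$ along a sequence $\nu_j\to\infty$.

(c) There is an amplitude obeying all the hypotheses except H2(a) for which $F_0^{21}$, integrated from threshold, has a nonzero limit.

Thus the exponents $1/2$ and $2/3$ cannot be improved. Part (c) shows that the absence of exotic singularities does not by itself imply duality.

## 4. Bounds at complex momentum transfer

Let $f(s,t)=M(s,t_0-s-t)$. In this section $t$ is a free variable. We show that $f$ is polynomially bounded in a disc in $t$ whose radius grows with the energy, so that it has no narrow peak at $t=0$.

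### 4.1 Real momentum transfer

**Lemma 1.** For real $t\le t_0$, ${\rm Im}\,s\ge1$ and $|s|\ge4(1+|t|)$,
$$\log|f(s,t)|\le C\log|s|+C(1+t^2)\frac{{\rm Im}\,s}{|s|^2}.\tag{9}$$

*Proof.* Put $\ell=t_0-t$. In the half-plane ${\rm Im}\,s\ge1$ one has $E\le3|s+i(\ell+1)|$. The function
$$V(s)=\log|f(s,t)|-N\log\big(3|s+i(\ell+1)|\big)$$
is subharmonic there, and by H2(c) it grows at most logarithmically.

On the boundary line, H2(b) gives $V\le0$ for ${\rm Re}\,s\ge\ell$. The symmetry $s\leftrightarrow u$ gives the same for ${\rm Re}\,s\le0$. On the remaining segment, of length $\ell$, H1 gives $V\le C(1+|t|)$.

By the Phragmén–Lindelöf principle, $V(s)$ is at most $C(1+|t|)$ times the angle that this segment subtends at $s$. That angle is at most $4\ell\,{\rm Im}\,s/|s|^2$. ∎

### 4.2 Imaginary energy

**Lemma 2.** For large $y$ and complex $t$ with $|t|\le y/10$,
$$\log|f(iy,t)|\le C\Big(1+\frac{|t|^2}{y}\Big)\log y .\tag{10}$$

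*Proof.* For ${\rm Re}\,t\ge t_0$ this follows from H2(a). Consider next the quarter disc
$$|t-t_0|\le y/8,\qquad \pi/2\le\arg(t-t_0)\le\pi .$$
On its boundary,
$$\log|f|\le C\log y+C|t-t_0|^2/y .$$
This follows from H2(a) on the vertical side, from Lemma 1 on the horizontal side, and from H1 on the arc.

Write $\zeta=-(t-t_0)^2=|\zeta|e^{i(\pi/2-\theta)}$, with $|\theta|\le\pi/2$ and $|\zeta|\le Z\equiv(y/8)^2$. The function
$$H={\rm Im}\Big[\zeta\log\frac{ieZ}{\zeta}\Big]=|\zeta|\Big[\cos\theta\,\log\frac{eZ}{|\zeta|}+\theta\sin\theta\Big]$$
is harmonic. Since $\cos\theta+\theta\sin\theta\ge1$, it satisfies $|\zeta|\le H\le C(1+|t|^2)\log y$.

The maximum principle gives $\log|f|\le C\log y+CH/y$, which implies Eq. (10). The lower quarter disc is treated in the same way. ∎

Lemma 2 already excludes a leading exotic trajectory with nonzero slope. Indeed, $|f(iy,t)|\le y^C$ for $|t|\le\sqrt y$. At fixed $t$, therefore, $f$ differs from its Taylor polynomial of degree $q-1$ by $O(y^{C-q/2})$. Interpolating at $q$ points, with $q$ large, we find that if $f(iy,t)=O(y^p)$ for infinitely many values of $t$, then this holds for every $t$. In particular, power decay on any spacelike interval implies power decay at $t=0$.

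### 4.3 Energies close to the physical axis

**Lemma 3.** Let $\Lambda^{1/2}\le\delta\le\Lambda$. There are constants $C,c$, independent of $\delta$, such that $|f(s,t)|\le\Lambda^C$ for
$$\Lambda/2\le{\rm Re}\,s\le2\Lambda,\qquad\delta/2\le{\rm Im}\,s\le\delta,\qquad|t|\le c\,\delta^{3/2}/\Lambda .\tag{11}$$

*Proof.* We use the method of Bernstein and Siciak for separately analytic functions [15]. Let
$$\Omega=\{s:\ \Lambda/4\le|s-i|\le4\Lambda,\ {\rm Re}\,s\ge0,\ {\rm Im}\,s\ge1\},$$
and let $\Gamma$ be its side on the imaginary axis. Set
$$\tau=\Lambda/\sqrt\delta\le\Lambda^{3/4},\qquad \tilde f(s,t)=\Lambda^{iBs/\delta}f(s,t).$$

Consider the two sets
$$\{s\in\Omega,\ -\tau\le t\le0\}\qquad\text{and}\qquad\{s\in\Gamma,\ |t|\le2\tau\}.$$
On them, Lemmas 1 and 2 respectively give $\log|f|\le C(1+{\rm Im}\,s/\delta)\log\Lambda$. For a large enough constant $B$, we thus have $|\tilde f|\le\Lambda^C$ on both sets.

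Expand in Chebyshev polynomials on $[-\tau,0]$:
$$\tilde f(s,t)=\sum_ka_k(s)\,\mathsf T_k(1+2t/\tau).\tag{12}$$
The coefficients are analytic in $\Omega$, where $|a_k|\le2\Lambda^C$. The disc $|t|\le2\tau$ contains the Bernstein ellipse of parameter $e$, so $|a_k|\le2\Lambda^Ce^{-k}$ on $\Gamma$. The two-constants theorem then gives
$$|a_k(s)|\le2\Lambda^Ce^{-k\omega(s)},$$
where $\omega(s)$ is the harmonic measure of $\Gamma$ in $\Omega$. By scale invariance and Hopf's lemma, $\omega\ge c\delta/\Lambda$ for the values of $s$ in Eq. (11).

The series (12) therefore converges inside the ellipse of parameter $e^{\omega/2}$, and is bounded there by $C\Lambda^C/\omega$. This ellipse contains the disc $|t|\le\tau\omega^2/16$, and hence the disc in Eq. (11). On the latter disc $f$ is analytic, because $|t|<{\rm Im}\,s$, so the series represents $\tilde f$ there. Finally, $|f|\le\Lambda^B|\tilde f|$. ∎

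## 5. Fulfillment of semilocal duality

We return to a fixed $t\in[0,t_0]$.

### 5.1 Cancellation of the high partial waves

We prove Theorem 1 by replacing the amplitude at $t$ with an average over a broad range of physical angles. Such an average is insensitive to high spins. Set
$$\eta=\epsilon/3,\qquad\delta=\Delta\Lambda^{-\eta},\qquad r=c\,\delta^{3/2}/\Lambda,\qquad\mu=\Delta^{3/2}\Lambda^{-1-3\eta},$$
with $c$ taken from Lemma 3. Then $1\le\mu\le r\Lambda^{-\eta}$.

*The angular average.* Let $e_\mu(t')=\mu^{-1}e^{t'/\mu}$ for $t'\le0$. For a fixed integer $q$, choose $k=\sum_{l=1}^qc_l\,e_{l\mu}$ so that
$$\int_{-\infty}^0k(t')\,t'^j\,dt'=j!\sum_{l=1}^qc_l(-l\mu)^j=t^j,\qquad0\le j<q.\tag{13}$$
This is a Vandermonde system. Its solution is real and bounded, because $0\le t/\mu\le1$. Define
$$D(s)=f(s,t)-\int_{-r/2}^0k(t')f(s,t')\,dt' .$$

Write $s=x+iy$ with $x\in I$. For $\delta/2\le y\le\delta$ and $|t'|\le r/2$, Lemma 3 shows that $f(s,t')$ equals its Taylor polynomial of degree $q-1$ up to $2\Lambda^C(|t'|/r)^q$. By Eq. (13), the polynomial drops out of $D$, apart from the exponentially small tail $t'<-r/2$. Hence
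$$D=O(\Lambda^{C-q\eta}),\qquad\delta/2\le y\le\delta,\tag{14}$$
where the exponent $C$ does not depend on $q$. For all $0<y\le\delta$, H2(b) and Lemma 1 give
$$|D|\le\Lambda^C(1+y^{-N}).\tag{15}$$

*Passage to the real axis.* We use an almost analytic extension of the window [16]. Let $\chi$ be smooth, equal to one on $[0,1/2]$ and to zero on $[1,\infty)$. For an integer $p>N$, put
$$\tilde\varphi=\chi(y/\delta)\sum_{j\le p}\varphi^{(j)}(x)\frac{(iy)^j}{j!}.$$
Green's formula reads
$$\int\varphi(x)D(x+i0)\,dx=2i\iint_{y>0}D\,\bar\partial\tilde\varphi\,dx\,dy .$$

The derivative $\bar\partial\tilde\varphi$ has two terms. The first is $O(y^p\Delta^{-p-1})$, and by Eq. (15) it contributes $O(\Lambda^{C-p\eta})$. The second is $O(1/\delta)$ and is supported where Eq. (14) holds. Choosing $p$ and $q$ large and taking imaginary parts, we obtain
$$\int\varphi\,A_2(s,t)\,ds=\int_{-r/2}^0dt'\,k(t')\int\varphi\,A_2(s,t')\,ds+O(\Lambda^{-K}).\tag{16}$$

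*Partial waves.* By H3, extending the $t'$ integral to the whole physical range costs an exponentially small error. Inserting Eq. (2), the right-hand side of Eq. (16) becomes
$$\sum_{l=1}^qc_l\sum_J(-1)^J(2J+1)\int\varphi\,\rho_J\,\kappa_J(s,l\mu)\,ds+O(\Lambda^{-K}),\tag{17}$$
where
$$\kappa_J(s,\mu)=\sigma\int_{-1}^1e^{\sigma(z-1)}P_J(z)\,dz,\qquad\sigma=\frac{s-t_0}{2\mu}.\tag{18}$$

Clearly $|\kappa_J|\le1$. In the variable $X=\sigma(1-z)$, the Legendre operator is
$$-\partial_z(1-z^2)\partial_z=-\sigma\,\partial_X\,X(2-X/\sigma)\,\partial_X .$$
Applying it $j$ times to $\sigma e^{-X}$ gives a function with $L^1(dz)$ norm $O(\sigma^j)$. The operator is symmetric and has eigenvalue $J(J+1)$ on $P_J$, so
$$|\kappa_J|\le C_j(\sigma/J^2)^j\qquad\text{for every }j.$$

For $J>J_*$ we have $\sigma/J^2\le\Lambda^{-\epsilon}$. By H3, these waves contribute $O(\Lambda^{-K})$ to Eq. (17) once $j$ is large enough. Bounding the remaining waves by their moduli gives Eq. (4). ∎

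### 5.2 Suppression of the exotic sum rules

We now prove Theorem 2. Rodrigues' formula gives
$$\int_{-1}^1e^{\sigma z}P_J(z)\,dz=\frac{\sigma^J}{2^JJ!}\int_{-1}^1(1-z^2)^Je^{\sigma z}\,dz>0,$$
so every $\kappa_J$ is positive. The inequality $P_J(z)\ge1-J(J+1)(1-z)/2$ gives
$$\kappa_J\ge1-e^{-2\sigma}-\frac{J(J+1)}{2\sigma}.$$

Choose $\mu_*=\Lambda/(16J_*^2)\le\Lambda^{1/2-2\epsilon}$. Then $\kappa_J(s,\mu_*)\ge1/2$ for $J\le J_*$ and $s\in I$. Cover $I$ by a union $I'$ of $O(\Delta\Lambda^{-2/3})$ consecutive intervals of the type used in H4. Positivity gives
$$\sum_{J\le J_*}(2J+1)\int_I\rho_J\,ds\le2\int_{I'}ds\int_{t_0-s}^0e_{\mu_*}(t')A_1(s,t')\,dt'\le C\Delta\,\Lambda^{\alpha_0}\frac{\log\Lambda}{\mu_*}.\tag{19}$$
In the last step we used Eq. (5) for $|t'|\le\Lambda^{1/2}/2$. The rest of the range is exponentially small.

The right-hand side of Eq. (19) equals $C\Lambda^{\alpha_0+1+2\epsilon}\Delta^{-1/2}\log\Lambda$. Combining this with Theorem 1, with $\epsilon/3$ in place of $\epsilon$, proves (i).

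For (ii), take $\Lambda\asymp\nu_1$ and use a dyadic partition of unity toward the endpoints of $[\nu_1,\nu_2]$. It splits the weight $(\nu/\Lambda)^{-n}$ on this interval into two parts:

- There are $O(\log\Lambda)$ smooth windows of width at least $C\Lambda^{2/3+\epsilon}$. By Eq. (6), each contributes $O(\Lambda^{\alpha_0+2/3+\epsilon/2})$.
- There is a bounded remainder, supported within $O(\Lambda^{2/3+\epsilon})$ of the endpoints. Since $|A_2|\le A_1$ for $t\ge0$, it contributes $O(\Lambda^{\alpha(t)+2/3+\epsilon})$ by H4.

With the same weight, the denominator of Eq. (3) is at least $c(\nu_2-\nu_1)\Lambda^{\alpha(t)}$. This proves Eq. (7).

For (iii), we sum these estimates over dyadic intervals. The numerator is $O(1+\nu_2^{\alpha(t)+2/3-n+\epsilon})$. For $n=0,1$ the denominator is at least $c\,\nu_2^{\alpha(t)+1-n}$, and Eq. (8) follows. ∎

Since ${\rm Im}\,T_t^{(0)}=(3A_1-A_2)/2$, the ratio of the $I_t=1$ and $I_t=0$ sum rules is $F_n^{10}=2/(3-F_n^{21})$. It therefore approaches the value $2/3$ expected in Refs. [2,4], at the same rates.

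## 6. Conclusions

Under H1–H3, even and odd spins cancel in the exotic FESR beyond all powers of the energy, apart from the waves with $J\le J_*$. Regge behavior of $\rho$ exchange then implies semilocal duality for $I_t=2$, with no tuning of masses or couplings and no truncation in spin. This includes the moment $n=0$, for which Refs. [3,4] found large violations at 2 GeV$^2$. Such violations must die out as a power of the cutoff. The effective exotic intercept is at most $\alpha_0-1/2$, which is negative for the value $\alpha_0=0.467$ used in Ref. [2].

The hypotheses have not been derived from QCD. The results concern the leading order in $1/N_C$ and are asymptotic in the energy. They do not fix $F_n^{21}$ at a cutoff of 2 GeV$^2$, nor the convergent moments $n=2,3$ integrated from threshold. The constraints on the light scalars in Refs. [2–4] therefore test an additional property, namely that duality sets in already at the first resonances. Finally, the amplitudes of Theorem 3 have branch cuts, and we do not know whether strict meromorphy would improve the exponents.

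## Appendix A. Optimality of the intercept

In both Appendices $m_\pi=0$.

### A.1 A positive reference amplitude

Consider
$$M_0=\frac{2-(1-s)^{\alpha_0}}{1-u}+\frac{2-(1-u)^{\alpha_0}}{1-s}.$$
The residue at $s=1$ is proportional to $2-[(3-z)/2]^{\alpha_0}$, where $z=1+2u/s$. This function has positive Taylor coefficients in $z$, and hence positive Legendre coefficients. For $s>1$,
$$\rho_J=\frac{2\sin\pi\alpha_0}{s}\,(s-1)^{\alpha_0}\,Q_J(1+2/s).\tag{A.1}$$
Thus $M_0$ obeys H1–H4, with $A_2(s,0)=O(s^{\alpha_0-1})$.

Let $\mathcal E_s$ be the ellipse in $u$ with foci $0$ and $-s$ that passes through $u=1$. Suppose that $M_1$ obeys H1 and H2, has cuts starting at $s,u=3$, and is continuous up to them. Suppose also that, for $s\ge3$,
$$\oint_{\mathcal E_s}|M_1(s\pm i0,u)|\,|du|\le Cs^{\alpha_0},\qquad\sup_{-\sqrt s\le u\le0}|M_1(s\pm i0,u)|\le Cs^{\alpha_0-1/2}.\tag{A.2}$$

The Legendre coefficients of the absorptive part $A$ of $M_1$ are $(2\pi i)^{-1}\oint A\,Q_J(z)\,dz$. On the ellipse, $|Q_J(z)|\le Q_J(1+2/s)$, because $Q_J$ has positive coefficients in powers of $(z+\sqrt{z^2-1})^{-1}$. The partial waves of $M_1$ are therefore bounded by a constant times Eq. (A.1).

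It follows that $M_0+\lambda M_1$ obeys H3 for small $\lambda>0$. The second condition in Eq. (A.2) gives H4. The Adler zero can be restored by subtracting a constant.

### A.2 Kinematic functions

Fix $1/2<\gamma<3/4$ and define, with principal branches,
$$a=3-s,\qquad b=3-u,\qquad R=1+(a^{1/4}+b^{1/4})^2,\qquad\xi=t/R^{2\gamma}.$$
Then ${\rm Re}\,R\ge1$, $|R|^2\asymp E$ and $|\xi|^2\le CE$.

Let $\Sigma$ be the sector $|\arg\xi|\le\psi$, where $\pi-\gamma\pi/2<\psi<3\pi/4$. We claim that $\xi$ stays within a bounded distance of $\Sigma$ in the following two regions. Only large $E$ needs to be checked.

*Region I:* ${\rm Re}\,s\le0$ and ${\rm Re}\,u\le0$. Suppose $|a|\ge|b|$. Both $\arg(a+b)$ and $4\arg(a^{1/4}+b^{1/4})$ lie between $\arg a$ and $(\arg a+\arg b)/2$, so they differ by at most $\pi/2$. Since $a+b=t+6$, we obtain $|\arg[(t+6)/R^{2\gamma}]|\le\pi/2+o(1)$.

*Region II:* ${\rm Re}\,s\ge0$, $|{\rm Im}\,s|\le1$, $|{\rm Re}\sqrt t|\le1$ and ${\rm Re}\,t\ge-{\rm Re}\,s-1$, on both sides of the cut. This region contains the set in H2(b) and the ellipses $\mathcal E_s$. Above the cut,
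$$\arg R^2=4\arg(e^{-i\pi/4}+x^{1/4})+o(1)\qquad\text{for some }x\in[0,1],$$
which lies in $[-\pi,-\pi/2]$ up to $o(1)$. If $|\xi|\ge1$, then $\arg(-t)=o(1)$, and so $|\arg\xi|\le\pi-\gamma\pi/2+o(1)$. The lower side follows by conjugation.

We also need the entire function
$$g(\xi)=\int_0^\infty e^{-\xi y-y^2}dy=\tfrac{\sqrt\pi}{2}\,e^{\xi^2/4}\,{\rm erfc}(\xi/2).$$
It obeys $|g|\le Ce^{|\xi|^2}$ everywhere. At infinity in $\Sigma$ it obeys $g\sim1/\xi$ and $g'/g\sim-1/\xi$ [17].

### A.3 Proof of Theorem 3(a) and 3(c)

Take
$$M_1=R^{2(\alpha_0-\gamma)}g(\xi)^2 .$$
The preceding bounds give H1 and H2. In region II,
$$|M_1|\le CE^{\alpha_0-\gamma}(1+|t|/E^\gamma)^{-2},$$
which gives Eq. (A.2). At $t=0$, above the cut,
$$R=(2+\sqrt2)\,e^{-i\pi/4}\sqrt s+O(1).\tag{A.3}$$
Thus ${\rm Im}\,M_1/s^{\alpha_0-\gamma}$ tends to a nonzero multiple of $\sin[\pi(\gamma-\alpha_0)/2]$. This proves (a).

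For (c), take $M_1=R^{2\alpha_0}e^t$. It obeys H1, H2(b), H2(c) and Eq. (A.2). By Eq. (A.3), $A_2(s,0)/A_1(s,0)$ has a nonzero limit. ∎

## Appendix B. Optimality of the averaging window

To prove Theorem 3(b), we build a peak of height $\Lambda^{\alpha_0}$ and of fixed width in $t$, localized at $s\asymp\Lambda$. Choose $\gamma$ so close to $1/2$ that $\beta<1-2\gamma/3$, and set
$$d=\lceil100\Lambda^{2\gamma/3}\rceil=o(\sqrt\Lambda),\qquad w=\xi/\sqrt d,\qquad v=e^{i\pi/4}R/\sqrt\Lambda .$$
Then $|t|/d^2\le10^{-3}|w||v|^{2\gamma}$.

### B.1 The three factors

*The peak in $t$.* Let $h(t)=(\sinh\sqrt t/\sqrt t)^4$, which is $O((1+|t|)^{-2})$ in region II. Its Taylor coefficients are at most $16^k/(2k)!$. Its Taylor polynomial $h_d$ of degree $d$ therefore satisfies
$$|h_d|\le[e^4(1+|t|/d^2)]^d,\qquad|h_d-h|\le e^{-d}\quad\text{for }|t|\le e^{-5}d^2 .$$

*The cutoff in $t$.* Let $G(w)=g(w+w_0)/g(w_0)$, where $w_0$ is a large constant with argument $-\pi+\gamma\pi/2$. Within unit distance of $\Sigma$ one has $|G|\le C/(1+|w|)$. Integrating $g'/g$ along a ray gives
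$$|G(w)|\le(1+|w|/|w_0|)^{-1/2}\quad\text{for }\arg w\text{ close to }\arg w_0 .\tag{B.1}$$

*The localization in energy.* Let $\Phi(v)=2i/(v-1+2i)$. It is $O(1/(1+|v|))$ on the whole range $-\pi/4\le\arg v\le3\pi/4$. In the closed first quadrant $|\Phi|\le1$, with equality only at $v=1$.

With integers $k_1,k_2$ to be fixed, define
$$Y_\Lambda=\Lambda^{\alpha_0}h_d(t)\big[G(w)^{k_1}\Phi(v)^{k_2}\big]^d .$$
The bound on $h_d$ gives
$$|Y_\Lambda|\le\Lambda^{\alpha_0}\Big(\frac{U}{1+|v|}\Big)^d,\qquad U=e^4(1+|w|)\,|G|^{k_1}(1+|v|)^3|\Phi|^{k_2}.$$

We fix three constants in the following order, always with $w$ within unit distance of $\Sigma$.

1. Choose $k_1\ge2$ so that $e^4(5/2)^3(1+x)(1+x/|w_0|)^{-k_1/2}\le1/4$ for $x\ge1$.
2. Choose $k_2>3$ so large that $U\le1/4$ whenever $v$ is in the closed first quadrant and $|v-1|\ge1/2$.
3. Choose $W>1$ so that $U\le1/4$ whenever $|w|\ge W$.

### B.2 Bounds on one peak

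Consider regions I and II, with $\Lambda\to\infty$ and $|w|\le W$. Then either $v=o(1)$, or else $E\to\infty$ and $t=o(E)$. In the second case $b=-a+t+6$ implies
$$|\arg R|\le\pi/4+C(1+|t|)/E .\tag{B.2}$$
In both cases $v$ approaches the first quadrant. By continuity, $U\le1/2$ unless $|v-1|<1/2$.

In the remaining zone, $E\asymp\Lambda$ and $|t|\asymp|w|d^2=o(\Lambda)$. This zone does not meet region I, where $t=o(E)$ forces $\arg v=\pi/4+o(1)$. It meets region II only above the cut. There Eq. (B.1) applies once $|t|$ exceeds a large constant. For bounded $t$ one has $w=O(d^{-2})$, so that $G^{k_1d}=O(1)$. Moreover, Eq. (B.2) gives
$$|\Phi|\le1+C(1+|t|)/\Lambda .$$

For $1\le|w|\le W$, the choice of $k_1$ now gives $U\le1/2$. For $|w|\le1$, the possible growth $e^{Cd|t|/\Lambda}=e^{o(d|w|)}$ of $\Phi^{k_2d}$ is compensated by Eq. (B.1), and $h_d=h+O(e^{-d})$.

Call the set $|w|\le1$, $|v-1|<1/2$ the *core*. We have shown that, in regions I and II,
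$$|Y_\Lambda|\le\begin{cases}C\Lambda^{\alpha_0}(1+|t|)^{-2}&\text{in the core},\\ \Lambda^{\alpha_0}(2+2|v|)^{-d}&\text{outside it}.\end{cases}\tag{B.3}$$
At any fixed $t$, the same argument gives Eq. (B.3) for all $s$ once $\Lambda$ is large, with a constant depending on $t$. Indeed, $w\to0$ uniformly in $s$, and $w=O(d^{-2})$ in the core.

For arbitrary $s$ and $u$, we use $|G|\le Ce^{2|w|^2}$ and $d|w|^2\le CE$. These give
$$|Y_\Lambda|\le\Lambda^{\alpha_0}e^{CE}\big[C_1(1+|v|)^2|\Phi|^{k_2}\big]^d,$$
where $C_1$ does not depend on $k_2$. Since $|\Phi(0)|<1$, we may also require in step 2 that the bracket be at most $1/2$ for small $|v|$. For all other $v$, the bracket is bounded and $d\le CE$. Therefore
$$|Y_\Lambda|\le\Lambda^{\alpha_0}2^{-d}e^{CE}\tag{B.4}$$
everywhere.

### B.3 Sum over peaks

Let $\Lambda_j=10^j\Lambda_0$ with $\Lambda_0$ large, so that the cores are disjoint. Put
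$$M_1(s,u)=i\sum_j\Big[Y_{\Lambda_j}(s,u)-\overline{Y_{\Lambda_j}(\bar s,\bar u)}\Big].$$
Equation (B.4) gives convergence and H1. Equation (B.3) gives H2.

To check Eq. (A.2), note that the terms outside their cores sum to $O(1/E)$, because $|v|^2\asymp E/\Lambda_j$. A given ellipse $\mathcal E_s$ meets a bounded number of cores, and each contributes $O(s^{\alpha_0})$. No core meets the forward region $-\sqrt s\le u\le0$. Hence $M_0+\lambda M_1$ obeys H1–H4 for small $\lambda>0$.

Finally, set $t=0$ and $\nu_j=\Lambda_j/(2+\sqrt2)^2$. For $\nu_j\le s\le\nu_j+\nu_j^\beta$, Eq. (A.3) gives $d\,|v-1|\to0$. Thus $Y_{\Lambda_j}=\Lambda_j^{\alpha_0}(1+o(1))$ on this window, while all the other terms lie outside their cores. It follows that $A_2=\lambda\Lambda_j^{\alpha_0}(1+o(1))$ and $A_1\asymp\Lambda_j^{\alpha_0}$ throughout the window. This proves Theorem 3(b). ∎

## References

[1] R. Dolen, D. Horn and C. Schmid, Phys. Rev. **166** (1968) 1768.

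[2] J. R. Peláez, M. R. Pennington, J. Ruiz de Elvira and D. J. Wilson, Phys. Rev. D **84** (2011) 096006, arXiv:1009.6204.

[3] Z.-H. Guo, J. A. Oller and J. Ruiz de Elvira, Phys. Rev. D **86** (2012) 054006, arXiv:1206.4163.

[4] L.-Y. Dai, X.-W. Kang and U.-G. Meißner, arXiv:1808.05057.

[5] P. D. B. Collins, *An Introduction to Regge Theory and High Energy Physics*, Cambridge University Press (1977).

[6] S. Weinberg, Phys. Rev. **177** (1969) 2604.

[7] B. Mukhametzhanov and A. Zhiboedov, arXiv:1808.03212.

[8] J. Albert and L. Rastelli, JHEP **08** (2022) 151, arXiv:2203.11950.

[9] C. Fernandez, A. Pomarol, F. Riva and F. Sciotti, JHEP **06** (2023) 094, arXiv:2211.12488. For massive pions see S. Bocchia and A. Guerrieri, arXiv:2610.31578.

[10] F. Cerulus and A. Martin, Phys. Lett. **8** (1964) 80; T. Kinoshita, J. J. Loeffel and A. Martin, Phys. Rev. Lett. **10** (1963) 460.

[11] K. Häring and A. Zhiboedov, arXiv:2311.13631.

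[12] S. Mizera, arXiv:2104.12776.

[13] S. Caron-Huot, Z. Komargodski, A. Sever and A. Zhiboedov, arXiv:1607.04253.

[14] C. Lovelace, Phys. Lett. B **28** (1968) 264; J. A. Shapiro, Phys. Rev. **179** (1969) 1345.

[15] J. Siciak, Ann. Polon. Math. **22** (1969) 145.

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer (1983), Sec. 3.1.

[17] *NIST Digital Library of Mathematical Functions*, Sec. 7.12.
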